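\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\ssup}{\mathrm{ssup}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
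\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cycle class maps with optimal modulus in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety over a field and let $D$ be any effective Cartier divisor on it. For all $r,n\geq 0$ we construct a cycle class map to $K_n(X;D)_\Q$ from the higher Chow group of $r$-dimensional cycles on $X\times\square^n$ with modulus $(\min\{r,n\}+1)D$. The case $r=0$ is due to Binda and to Gupta--Krishna. In characteristic zero the map lifts to integral relative motivic cohomology, and we show that the modulus is optimal for every $r$ and $n$. For the strong sup-modulus condition the modulus $D+D_\red$ always suffices, while $D$ itself suffices in general only when $r=0$ or $n=0$.
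\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over a field $k$, let $D$ be an effective Cartier divisor on $X$, and put $U=X\setminus D$. The higher Chow group with modulus $\CH^q(X|D,n)$ of Binda and Saito \cite{BS} is built from cycles of codimension $q$ on $U\times\square^n$, that is, from cycles of dimension
\[r=d+n-q.\]
For $D=\emptyset$, Bloch \cite{Bl} and Levine \cite{Le} identified it rationally with the weight $q$ part $K_n(X)^{(q)}$ of $K_n(X)_\Q$. For general $D$, a first step towards such a comparison is a cycle class map to the relative group $K_n(X;D)^{(q)}$.

\subsection{}
Binda \cite{Bi} constructed this map for $r=0$. He assumed that $D_\red$ has strict normal crossings, and he used the variant $\CH^q(X|D,n)_\ssup$ defined by the strong sup-modulus condition. He also explained why his method does not reach cycles of dimension one. Gupta and Krishna \cite{GK} removed both restrictions, still for $r=0$, and they constructed an integral map $\CH^{d+n}(X|(n+1)D,n)\to K_n(X;D)$.

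In positive dimension, the closest results concern either $n=0$ or homotopy invariant targets. For $n=0$, under affineness assumptions, Iwasa \cite{Iw} defined cycle classes in subquotients of $K_0(X;D)$, and Iwasa and Kai \cite{IK2} compared the two sides up to bounded torsion. Krishna and Pelaez \cite{KPe} defined maps to relative $\cdh$-motivic cohomology, which does not see the multiplicities of $D$. Chern classes, which go in the opposite direction, are constructed in \cite{IK1}.

\subsection{}
In this paper we treat all $r$ and $n$. We first have to attach a class to a cycle. Write $\square^n=\A^n$, with faces $t_j=0,1$, and let $I$ be the ideal of $D$. The vector bundle
\[Y_n=\Spec_X\cO_X[It_1,\dots,It_n]\]
contains $U\times\square^n$ as an open subset. We call a cycle on $U\times\square^n$ \emph{remote from $D$} if its support is closed in $Y_n$. Over $D$, opposite faces of $Y_n$ come together, so the zero section maps $D$ to $Y_n$ compatibly with all faces. This allows us to run the construction of Bloch and Levine relative to $D$, using homotopy invariance only for the smooth scheme $X$. Every remote cycle $\gamma$ with $\partial\gamma=0$ acquires in this way a \emph{fundamental class}
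\[\cl(\gamma)\in H^{2q-n}(X;D,\Z(q))\]
in the relative motivic cohomology of Elmanto and Morrow \cite{EM}. Rationally, this group is $K_n(X;D)^{(q)}$. All $0$-cycles are remote, and for them $\cl$ is the usual class with supports, as in \cite{Bi} and \cite{GK}.

The question is then which modulus makes rational equivalence compatible with fundamental classes.

\subsection{}
Our results answer this question. Let $p$ be the exponential characteristic of $k$, and let $q\geq1$ and $n\geq 0$ be such that $r=d+n-q\geq0$. No assumption is made on $D$.

\begin{thmintro}[see Theorems \ref{thm:integral} and \ref{thm:main}]\label{thm:A}
Put $N=\min\{r,n\}+1$. There is a canonical homomorphism
\[\cyc\colon \CH^q(X|ND,n)\longrightarrow H^{2q-n}(X;D,\Z(q))[1/p]\longrightarrow K_n(X;D)^{(q)}\]
which sends every remote cycle to its fundamental class. With the modulus $(n+1)D$, the first map exists without inverting $p$.
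\end{thmintro}

For $r=0$ the modulus is unchanged, and we recover the rational maps of \cite{Bi} and \cite{GK}. For the modulus condition used by Binda, a much smaller increase is enough.

\begin{thmintro}[see Theorem \ref{thm:integral}]\label{thm:B}
The fundamental class induces a homomorphism
\[\CH^q(X|D+D_\red,n)_\ssup\longrightarrow H^{2q-n}(X;D,\Z(q)).\]
\end{thmintro}

Neither modulus can be lowered.

\begin{thmintro}[see Section \ref{sec:opt}]\label{thm:C}
Let $r,n\geq0$ and $m\geq2$, and put $N=\min\{r,n\}+1$. Each of the following occurs for some smooth $X$ over a field of characteristic zero and some $D=mE$, with $E$ a reduced strict normal crossing divisor.
\begin{enumerate}
\item A remote cycle of dimension $r$ is zero in $\CH^q(X|ND-D_\red,n)$, and its fundamental class in $K_n(X;D)^{(q)}$ is not zero.
\item Suppose $r,n\geq1$. A cycle of dimension $r$, lying over a closed subset of $X$ disjoint from $D$, is zero in $\CH^q(X|D,n)_\ssup$, and its class in $K_n(X;D)^{(q)}$ is not zero.
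\end{enumerate}
\end{thmintro}

So Binda's theorem extends with unchanged modulus, for all pairs $(X;D)$, exactly when $r=0$ or $n=0$. We add three remarks.
\begin{enumerate}
\item In Theorem \ref{thm:C}(1), optimality refers to maps that respect the fundamental class defined here. Part (2) involves only the classical class with supports.
\item With the modulus $qD$ we also obtain a morphism of complexes (Theorem \ref{thm:main}). The factor $q$ is again optimal, by Proposition \ref{prop:volume}.
\item We do not determine the optimal modulus for the $p$-primary information in characteristic $p$.
\end{enumerate}

The schemes $Y_n$ are a cubical and relative version of the degenerating simplices of Bloch and Esnault \cite{BE}. Rescaled coordinates of this kind also underlie the analytic $K$-theory of Kerz, Saito and Tamme \cite{KST}. The idea of matching the modulus condition with twisted logarithmic forms comes from the regulator of \cite{BS}.

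\subsection{}
Section \ref{sec:cycles} translates the moduli conditions into closedness in suitable models of the box. Section \ref{sec:mot} describes relative motivic cohomology in characteristic zero by differential forms. The cycle class maps are constructed in Section \ref{sec:cyc}. There the main point is the case $r<n$, where admissible cycles need not be remote and we integrate forms on a singular toroidal model. Section \ref{sec:opt} contains the examples.

\subsection*{Notations}
We keep $X,D,U,I,d$ as above and put $E=D_\red$. The letter $\delta$ denotes a local generator of $I$. For an $X$-scheme $V$ we write $V_D=V\times_XD$. If $F$ is a presheaf of complexes and $Z\to Y$ is a morphism, $F(Y;Z)$ is the homotopy fiber of $F(Y)\to F(Z)$. Differential forms are absolute forms.

\section{Cycles with modulus and models of the box}\label{sec:cycles}

\subsection{Moduli conditions}
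We use $\square^n=\Spec k[t_1,\dots,t_n]$ with faces $t_j\in\{0,1\}$. The coordinates of \cite{Bi} are $y_j=1-1/t_j$. Let $F_j\subset(\P^1)^n$ be the divisor $t_j=\infty$, and let $D'$ be an effective divisor with the same support as $D$.

Let $W\subset U\times\square^n$ be integral and closed, and let $\varphi$ be the normalization map of its closure in $X\times(\P^1)^n$. One says that $W$ has \emph{modulus} $D'$ if $\varphi^*D'\leq\sum_j\varphi^*F_j$ \cite{BS}. It has \emph{strong sup-modulus} $D'$ if $\varphi^*D'\leq\varphi^*F_j$ for some $j$ \cite{KPa,Bi}. For $n=0$ both conditions mean that $W$ is closed in $X$. The cycles of codimension $q$ that meet all faces properly and satisfy one of these conditions, taken modulo degenerate cycles, form complexes
\[z^q(X|D',*)_\ssup\subset z^q(X|D',*).\]
Their homology groups are $\CH^q(X|D',n)_\ssup$ and $\CH^q(X|D',n)$.

Let $v$ be a discrete valuation of $k(W)$ with a center on $X$. Write $v(D')$ for the value of a local equation of $D'$, and put $e_j(v)=\max\{0,-v(t_j)\}$. Since $(\P^1)^n$ is proper, $v$ has a center on the source of $\varphi$. The two conditions therefore imply, respectively,
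\begin{equation}\label{eq:val}
\sum_j e_j(v)\geq v(D'),\qquad\qquad \max_j e_j(v)\geq v(D').
\end{equation}

\subsection{Two models}
The algebras $\cO_X[It_1,\dots,It_n]\subset\cO_X[t_1,\dots,t_n]$ are preserved by the substitutions $t_j=0,1$ and by adding variables. Hence their spectra form a cocubical $X$-scheme $Y_\bullet$. Locally on $X$, the scheme $Y_n$ is an affine space with coordinates $s_j=\delta t_j$, and its faces are $s_j=0$ and $s_j=\delta$. We always embed $D$ in $Y_n$ by the ideal
\[\fa=(\delta,s_1,\dots,s_n).\]
These embeddings form a morphism from the constant cocubical scheme $D$ to $Y_\bullet$.

Now let $c=a/b$ with $a,b$ positive integers. Let $\cR_n$ be the integral closure in $\cO_X[t_1,\dots,t_n]$ of the subalgebra generated by
\[It_j\quad(1\leq j\leq n),\qquad\qquad I^a\prod_{j\in S}t_j^b\quad(S\subset\{1,\dots,n\}).\]
Put $P_n=P_n^c=\Spec_X\cR_n$. As before, $P_\bullet$ is cocubical. It is normal and of finite type, and there are morphisms
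\[X\times\square^\bullet\to P_\bullet\to Y_\bullet\]
which are isomorphisms over $U$. The algebra $\cR_n$ is $\mathbb{N}^n$-graded, with $\cO_X$ in degree zero.

For $Q=Y$ or $P$, let $z^q_Q(*)\subset z^q(U,*)$ be the subcomplex of cycles whose support is closed in $Q_n$. Thus $z^q_Y(*)$ consists of the remote cycles, and $z^q_Y(*)\subset z^q_P(*)$.

\begin{lem}\label{lem:closed}
Let $W\subset U\times\square^n$ be integral and closed.
\begin{enumerate}
\item If $W$ has strong sup-modulus $D+E$, or modulus $nD+E$, then $W$ is closed in $Y_n$.
\item Suppose that $n\geq1$ and that $W$ has modulus $nD$. Then a point of the closure of $W$ in $Y_n$ that lies over $D$ is neither on $D\subset Y_n$ nor on a proper face.
\item If $W$ has modulus $ND$ and $c<N$, then $W$ is closed in $P^c_n$.
\end{enumerate}
\end{lem}

\begin{proof}
A point of the closure that lies over $D$ is the center of a discrete valuation $v$ of $k(W)$. We have $v(\delta)>0$, $v(E)>0$ and $v(\delta t_j)\geq0$, so $e_j(v)\leq v(\delta)$ for all $j$.

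In case (1) this contradicts \eqref{eq:val}. In case (2), \eqref{eq:val} forces $e_j(v)=v(\delta)$ for all $j$. So all $s_j$ are units at the point, whereas $\delta$ vanishes there. In case (3), take $S=\{j: v(t_j)<0\}$. Then
\[0\leq v\Big(\delta^a\prod_{j\in S}t_j^b\Big)\leq(a-bN)v(\delta)<0,\]
which is absurd.
\end{proof}

\section{Relative motivic cohomology}\label{sec:mot}

\subsection{Motivic complexes and $K$-theory}
Fix $q\geq1$. Elmanto and Morrow construct Nisnevich sheaves of complexes $M=\Z(q)^{\rm mot}$ and $A=\Z(q)^{\A}$ on quasi-compact quasi-separated $k$-schemes, together with a map $M\to A$. We use the following properties \cite[Theorem 1.1, \S1.1 and \S1.2]{EM}.
\begin{enumerate}
\item[(M1)] $M[2q]\to A[2q]$ is the $q$-th graded piece of $K\to KH$ for natural multiplicative filtrations. Rationally, these filtrations are split by the Adams operations.
\item[(M2)] On smooth $k$-schemes, $M$ and $A$ both agree with classical motivic cohomology.
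\item[(M3)] $A$ is an $\A^1$-invariant $\cdh$ sheaf. In characteristic $p>0$, one has $M[1/p]\simeq A[1/p]$.
\item[(M4)] In characteristic zero, for $Y$ of finite type over $k$, there is a natural cartesian square
\[\xymatrix@R=1.2pc{M(Y)\ar[r]\ar[d]&R\Gamma(Y,\wh{L\Omega}{}^{\geq q})\ar[d]\\ A(Y)\ar[r]&R\Gamma_\cdh(Y,\Omega^{\geq q}).}\]
Here $\wh{L\Omega}$ is the Hodge-completed derived de Rham complex. For smooth $Y$ the horizontal maps are the de Rham cycle class map.
\end{enumerate}
We put $H^i(X;D,\Z(q))=H^i(M(X;D))$. By (M1),
\[H^{2q-n}(X;D,\Z(q))_\Q=K_n(X;D)^{(q)}.\]
By (M2) and the localization theorem \cite{Bl2} we also have purity.
\begin{enumerate}
\item[(M5)] Let $Y$ be smooth and let $W\subset Y$ be closed of codimension $\geq q$. Then $M_W(Y)=M(Y;Y\setminus W)$ is the group of codimension $q$ cycles supported on $W$, placed in degree $2q$. This identification commutes with flat pull-back, and with restriction to a smooth divisor in which $W$ still has codimension $\geq q$.
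\end{enumerate}

\subsection{A description by differential forms}\label{ssec:forms}
In this subsection $k$ has characteristic zero and $E$ has strict normal crossings.

For smooth schemes, the $\cdh$ and Zariski cohomology of $\Omega^i$ agree \cite{CHW}. Let $f\colon\wt P\to P$ be proper and an isomorphism outside a closed subset $B$. Suppose that $\wt P$ is smooth and that $\wt B=f^{-1}(B)_\red$ is a strict normal crossing divisor. Then descent for $f$ and for the components of $\wt B$ gives
\begin{equation}\label{eq:cdh}
R\Gamma_\cdh(P;B,\Omega^i)=R\Gamma\big(\wt P,\Omega^i_{\wt P}(\log\wt B)(-\wt B)\big).
\end{equation}

Let $Y$ be one of the schemes $Y_n$. This includes $Y_0=X$, where $\fa=I$. Let $\wh\Omega^\bullet_Y$ be the $\fa$-adic completion of $\Omega^\bullet_Y$. Since $D\subset Y$ is a regular immersion, the complex $\wh{L\Omega}{}^{\geq q}$ of $D$ is
\[\Fil^q\wh\Omega_Y=\big[\fa^q\wh\cO_Y\to\fa^{q-1}\wh\Omega^1_Y\to\dots\to\fa\,\wh\Omega_Y^{q-1}\to\wh\Omega^q_Y\to\cdots\big],\]
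naturally in the embedding (\cite[VIII.2.2.2]{Il}, see also \cite{Bh}).

Let $\Omega^i_{Y,D}\subset\Omega^i_Y$ be the sheaf of forms that restrict to zero on every component of $E$. Thus $\Omega^i_{X,D}=\Omega^i_X(\log E)(-E)$. By \eqref{eq:cdh}, the sheaf $\Omega^i_Y/\Omega^i_{Y,D}=\Omega^i_X/\Omega^i_{X,D}$ computes $R\Gamma_\cdh(D,\Omega^i)$. So for the scheme $D$, the fiber of the right vertical map in (M4) is computed by the complex
\[G(Y)=\big[\fa^q\wh\cO_Y\to\dots\to\fa\,\wh\Omega_Y^{q-1}\to\wh\Omega^q_{Y,D}\to\wh\Omega^{q+1}_{Y,D}\to\cdots\big].\]
The maps $\Omega_Y^{\geq q}\to\Fil^q\wh\Omega_Y$ and $\Omega^{\geq q}_{Y,D}\to G(Y)$ have the same fiber. Hence (M4), applied to the pair $(Y;D)$, gives
\begin{equation}\label{eq:MG}
M(Y;D)=\fib\Big(A(Y;D)\to R\Gamma(Y,\Omega_{Y,D}^{\geq q})\to R\Gamma(Y,G(Y))\Big),
\end{equation}
the fiber of the composite map. This is natural for the cubical maps and for restriction to open subsets.

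We now enlarge $G=G(X)$. For $N\geq1$ put
\[G_N=G+I^N\wh\Omega^\bullet_X(\log E),\qquad M_N=\fib\big(A(X;D)\to R\Gamma(X,G_N)\big).\]
The next lemma is the place where the dimension of the cycles enters.

\begin{lem}\label{lem:enlarge}
The map $M(X;D)\to M_N$ is an equivalence if $N\geq q$. It is an isomorphism on $H^{2q-n}$ if $N\geq d+n-q+1$.
\end{lem}

\begin{proof}
The cone of this map is $R\Gamma(X,G_N/G)[-1]$. We have $I^N\Omega_X^i(\log E)\subset I^{N-1}\Omega^i_{X,D}$, so $G_N/G$ vanishes in degrees $>q-N$. In degree $q-N$ it is
\[I^N\Omega_X^{q-N}(\log E)\big/I^N\Omega_X^{q-N}.\]
This is zero if $N\geq q$, which proves the first assertion.

At a smooth point of $E$, write $I^N=(x^l)$, where $x$ is an equation of $E$. Every local section of the displayed sheaf has the form $x^l\,d\!\log x\wedge\omega$ with $\omega$ regular. This is congruent to $d(x^l\omega)/l$. Hence the cohomology sheaf of $G_N/G$ in degree $q-N$ is supported on the singular locus of $E$, which has dimension $\leq d-2$. The lower cohomology sheaves are supported on $E$. By Grothendieck's vanishing theorem,
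\[H^i(X,G_N/G)=0\qquad\text{for } i\geq q-N+d-1.\]
If $N\geq d+n-q+1$, this range contains $2q-n-2$ and $2q-n-1$. The second assertion follows.
\end{proof}

\subsection{Modifications}
The following lemma will remove the normal crossing assumption.

\begin{lem}\label{lem:retract}
Assume that $k$ has characteristic zero. Let $\pi\colon\wt X\to X$ be a projective birational morphism, with $\wt X$ smooth, which is an isomorphism over $U$. Put $\wt D=\pi^*D$. Then $\pi^*\colon M(X;D)\to M(\wt X;\wt D)$ has a canonical left inverse $\pi_!$. For a further such modification $\pi'$ of $\wt X$, we have $(\pi\pi')_!\,\pi'^*=\pi_!$.
\end{lem}

\begin{proof}
Let $F=\fib(M\to A)$. By (M2), $F(X;D)=F(D)[-1]$, and likewise for $\wt X$. By $\cdh$ descent, $A(X;D)\simeq A(\wt X;\wt D)$. So $M(\wt X;\wt D)$ is the homotopy push-out of
\[M(X;D)\leftarrow F(D)[-1]\to F(\wt D)[-1],\]
and it suffices to give a left inverse of $F(D)\to F(\wt D)$.

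By (M4), $F$ is $\Q$-linear. By (M1), $F[2q]$ is therefore a natural direct summand of $\fib(K\to KH)_\Q$. The morphism $\pi$ is Tor-independent of $D\to X$, and $R\pi_*\cO_{\wt X}=\cO_X$. Hence $\wt D\to D$ is projective of finite Tor-dimension, and the derived direct image of $\cO_{\wt D}$ is $\cO_D$. By the projection formula \cite[3.17]{TT}, push-forward is left inverse to pull-back on $K$ and $KH$, compatibly. Projecting to the summand of weight $q$ defines $\pi_!$. The last assertion follows from $\pi'_*\pi'^*=\mathrm{id}$.
\end{proof}

\section{Cycle class maps in arbitrary dimension}\label{sec:cyc}

For a cubical complex $C_\bullet$, let $\Tot C_\bullet$ be the direct sum total complex of the non-degenerate quotients of the $C_n$. Let $\Tot_{\leq n}C_\bullet$ be its subcomplex in cubical degrees $\leq n$. The non-degenerate quotient of $C_n$ is a natural direct summand, namely the common kernel of the faces $t_j=0$. So both functors preserve termwise equivalences and fiber sequences, and they send a constant object $C$ to $C$.

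\subsection{The fundamental class}
Consider the closed subsets $W\subset Y_n$ that are disjoint from $D\subset Y_n$ and have codimension $\geq q$ in every face, including $Y_n$ itself. This family is stable under pull-back by the cubical maps. The codimension $q$ cycles supported on such sets form a complex $\wt z^q(*)$, which contains $z^q_Y(*)$.

Since $D\to Y_n$ factors through $Y_n\setminus W$, there is a map $M_W(Y_n)\to M(Y_n;D)$. Since $Y_n$ is a vector bundle over the smooth scheme $X$, the pull-back $M(X;D)\to M(Y_n;D)$ is an equivalence. Using (M5) we obtain
\begin{equation}\label{eq:cl}
\cl\colon\ \wt z^q(*)[-2q]\simeq\Tot\colim_WM_W(Y_\bullet)\longrightarrow\Tot M(Y_\bullet;D)\xleftarrow{\ \sim\ }M(X;D).
\end{equation}

\begin{df}
Let $\gamma\in z^q_Y(n)$ with $\partial\gamma=0$. Its \emph{fundamental class} is its image $\cl(\gamma)\in H^{2q-n}(X;D,\Z(q))$ under \eqref{eq:cl}.
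\end{df}

\begin{lem}\label{lem:cl}
Let $\gamma$ be as in the definition.
\begin{enumerate}
\item The class $\cl(\gamma)$ commutes with extension of the base field, and with pull-back along dominant morphisms of smooth varieties that are flat over $U$.
\item Suppose that $\gamma$ is supported on $Z\times\square^n$, where $Z\subset X$ is closed and disjoint from $D$. Then $\cl(\gamma)$ is the image of the usual class of $\gamma$ in $H^{2q-n}_Z(X,\Z(q))$.
\item Let $\beta\in\square^l(k)$ have $y$-coordinates $c_1,\dots,c_l\in k^\times$. Then $\gamma\times\beta$ is remote, and $\cl(\gamma\times\beta)=\pm\cl(\gamma)\cdot\{c_1,\dots,c_l\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the naturality of \eqref{eq:cl}. In case (2), the construction factors through $\Tot M_{Z\times\square^\bullet}(U\times\square^\bullet)\simeq M_Z(U)=M_Z(X)$. There it is the usual comparison of cubical cycles with motivic cohomology.

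For (3), the support of $\gamma\times\beta$ is closed in the preimage of $|\gamma|$ under $Y_{n+l}\to Y_n$, so $\gamma\times\beta$ is remote. Consider the bicubical objects
\[(i,j)\mapsto M(Y_{i+j};D),\qquad\qquad(i,j)\mapsto M(Y_i\times\square^j;D\times\square^j).\]
Both are equivalent to the constant object $M(X;D)$, and the morphisms $Y_i\times\square^j\to Y_{i+j}$ induce a map from the first to the second. The cycle $\gamma\times\beta$, placed in bidegree $(n,l)$, defines a class in the total complex of the first. The image of this class in $\Tot M(Y_\bullet;D)$ is $\cl(\gamma\times\beta)$. Its image in the total complex of the second is the external product of $\cl(\gamma)$ with the class $\pm\{c_1,\dots,c_l\}$ of $\beta$.
\end{proof}

\begin{thm}\label{thm:integral}
For every field $k$ and every $D$, the fundamental class induces homomorphisms
\[\CH^q(X|D+E,n)_\ssup\to H^{2q-n}(X;D,\Z(q)),\qquad\CH^q(X|(n+1)D,n)\to H^{2q-n}(X;D,\Z(q)).\]
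\end{thm}

\begin{proof}
By Lemma \ref{lem:closed}(1), $z^q(X|D+E,*)_\ssup\subset z^q_Y(*)$. This gives the first map.

By the same lemma, cycles with modulus $(n+1)D$ are remote in degrees $\leq n$. Let $W$ be an admissible cycle with this modulus in degree $n+1$. By Lemma \ref{lem:closed}(2), its closure $\ol W$ in $Y_{n+1}$ misses $D$, and it meets the proper faces only over $U$. So $\ol W\in\wt z^q(n+1)$ and $\partial\ol W=\partial W$. Therefore $\cl(\partial W)=0$.
\end{proof}

\subsection{Integration along the box}\label{ssec:int}
In this subsection $k$ has characteristic zero, and $D=\sum m_\alpha E_\alpha$ has strict normal crossing support. Fix $N\geq1$ and a positive rational number $c$ with
\begin{equation}\label{eq:c}
N-1/m_\alpha<c<N\qquad\text{for all }\alpha,
\end{equation}
and let $P_\bullet=P^c_\bullet$. We regard sheaves on the affine $X$-schemes $Y_n$ and $P_n$ also as sheaves on $X$.

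Define an $\cO_U$-linear map $\int_n\colon\Omega^{i+n}_{U\times\square^n}\to\Omega^i_U$ by
\[t^\mu\,dt_1\wedge\dots\wedge dt_n\wedge\omega\ \longmapsto\ \frac{\omega}{(\mu_1+1)\cdots(\mu_n+1)}\qquad(\omega\in\Omega^i_U),\]
and by zero on terms in which some $dt_j$ is missing. It kills degenerate forms. By Stokes' formula, the maps $\int_n$, with suitable signs, form a morphism of complexes
\[\textstyle\int\colon\Tot\Omega^\bullet_{U\times\square^\bullet}\to\Omega_U^\bullet\]
which is the identity in cubical degree zero.

On $Y_n$ we have $s_j=\delta t_j$ and $ds_j=\delta\,dt_j+t_j\,d\delta$. Hence $\int_n\fa^l\Omega_{Y_n}^{i+n}\subset I^{l+n}\Omega^i_X$ for all $l\geq0$. It follows that $\int$ induces morphisms
\begin{equation}\label{eq:intY}
\Tot\Fil^q\wh\Omega_{Y_\bullet}\to\Fil^q\wh\Omega_X,\qquad\qquad\Tot G(Y_\bullet)\to G.
\end{equation}
We need the corresponding estimate on $P_n$.

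\begin{prop}\label{prop:toric}
The complex of Zariski sheaves $V\mapsto R\Gamma_\cdh(V;V_D,\Omega^i)$ on $P_n$ is a quasi-coherent sheaf $\Omega^i_{P_n,!}$, placed in degree zero and without $I$-torsion. Moreover,
\[\int_n\Omega^{i+n}_{P_n,!}\subset
\begin{cases}I^n\,\Omega^i_{X,D}&\text{if }n<N,\\ I^N\,\Omega^i_X(\log E)&\text{if }n\geq N.\end{cases}\]
\end{prop}

\begin{proof}
The statement is local on $X$. So we may assume that there is a smooth morphism $X\to\A^h$ under which $E$ is the preimage of the union of the coordinate hyperplanes.

\emph{Step 1: reduction to the non-degenerate part.} By \eqref{eq:cdh}, applied to a log resolution of $(P_n,P_{n,D})$, the complex has quasi-coherent cohomology. As $P_n\to X$ is affine, it suffices to study its direct image on $X$. This direct image is a direct sum of copies of the non-degenerate parts in cubical degrees $\leq n$, and $\int_n$ kills the degenerate summands.

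Let $H_j\subset P_n$ be the face $t_j=0$. Its ideal is the part of $\cR_n$ of positive degree in $t_j$, so the intersections of the $H_j$ are the iterated faces. By descent for closed covers, the non-degenerate part in degree $n$ is the $\cdh$ cohomology of $\Omega^i$ on $P_n$ relative to
\[B=P_{n,D}\cup H_1\cup\dots\cup H_n.\]

\emph{Step 2: computation of the non-degenerate part.} The algebra $\cR_n$ is defined by monomials, and normalization commutes with smooth base change. So $P_n$ is the pull-back along $X\to\A^h$ of a normal affine toric variety with torus $\mathbb{G}_m^{h+n}$. The complement of $B$ is $U\times\mathbb{G}_m^n$, so $B$ is the preimage of the toric boundary.

Let $f\colon\wt P\to P_n$ be the pull-back of a toric resolution, with boundary $\wt B$. Then $\Omega^1_{\wt P}(\log\wt B)$ is the pull-back of the locally free $\cO_X$-module
\[\cV=\Omega^1_X(\log E)\oplus\bigoplus_{j=1}^n\cO_X\,d\!\log t_j.\]
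The sheaf $\cO(-\wt B)$ is pulled back from the canonical sheaf of the toric resolution. By Grauert--Riemenschneider vanishing and flat base change, $Rf_*\cO(-\wt B)$ is the ideal $J\subset\cR_n$ of $B_\red$. By \eqref{eq:cdh} and the projection formula, the non-degenerate part is $J\otimes_{\cO_X}\bigwedge^i\cV$. This proves the first assertion.

\emph{Step 3: the estimate.} For $n=0$ we have $J=\cO_X(-E)$, and there is nothing to prove. Let $n\geq1$ and let $g=\sum g_\mu t^\mu$ be a section of $J$. Since $g$ vanishes on every $H_j$, only exponents with all $\mu_j\geq1$ occur.

Fix $\alpha$ and put $\rho=\min\{1,c/n\}\,m_\alpha$. Consider the valuation
\[v\Big(\sum h_\mu t^\mu\Big)=\min_\mu\big(\ord_{E_\alpha}(h_\mu)-\rho|\mu|\big).\]
It is non-negative on $\delta t_j$ and on $\delta^a\prod_{j\in S}t_j^b$, hence on $\cR_n$. It is positive on $\delta$, so its center on $P_n$ lies in $B$. Therefore $v(g)>0$. As $|\mu|\geq n$, we get
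\[\ord_{E_\alpha}(g_\mu)>n\rho=\min\{n,c\}\,m_\alpha\qquad\text{for all }\mu.\]
By \eqref{eq:c}, this means that $g_\mu\in I^n(-E)$ if $n<N$, and that $g_\mu\in I^N$ if $n\geq N$. Finally, for $\omega\in\Omega^i_X(\log E)$,
\[\int_n g\;d\!\log t_1\wedge\dots\wedge d\!\log t_n\wedge\omega=\sum_\mu\frac{g_\mu}{\mu_1\cdots\mu_n}\,\omega,\]
and the other terms of $J\otimes\bigwedge^{i+n}\cV$ integrate to zero.
\end{proof}

If $i+n\geq q$, both sheaves on the right in Proposition \ref{prop:toric} lie in the degree $i$ term of $G_N$. After $I$-adic completion, we therefore obtain a morphism of complexes
\begin{equation}\label{eq:intP}
\textstyle\int\colon\Tot\wh\Omega^{\geq q}_{P_\bullet,!}\longrightarrow G_N.
\end{equation}

\subsection{Classes of cycles that are not remote}

\begin{prop}\label{prop:Phi}
Under the assumptions of \S\ref{ssec:int}, there is a morphism $\Phi_P\colon z^q_P(*)[-2q]\to M_N$. Its restriction to $z^q_Y(*)[-2q]$ is the composite of $\cl$ with $M(X;D)\to M_N$.
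\end{prop}

\begin{proof}
Let $Q$ be $P$ or $Y$. For $Q=Y$, let $\Omega^i_{Y_n,!}$ be the sheaf of forms that vanish on the components of $Y_{n,E}$. It computes $R\Gamma_\cdh(V;V_D,\Omega^i)$ for open $V\subset Y_n$, by \eqref{eq:cdh}, and it maps to $\Omega^i_{P_n,!}$. For open $V\subset Q_n$, use the bottom map of (M4) to define
\[\cM(V)=\fib\Big(A(V;V_D)\to R\Gamma\big(V,\wh\Omega^{\geq q}_{Q_n,!}\big)\Big),\]
where the completion is $I$-adic. This is natural in $V$ and for the cubical maps.

The completed sheaves are supported on $Q_{n,D}$. So if $W\subset Q_n$ is closed and lies over $U$, then $\cM_W(Q_n)=A_W(U\times\square^n)=M_W(U\times\square^n)$. By (M5) and \eqref{eq:intP} we obtain
\begin{equation}\label{eq:Phi}
z^q_Q(*)[-2q]\to\Tot\cM(Q_\bullet)\xrightarrow{\ \int\ }\fib\Big(\Tot A(Q_\bullet;Q_{\bullet,D})\to R\Gamma(X,G_N)\Big)\longleftarrow M_N.
\end{equation}
The last arrow is the inclusion of cubical degree zero. The coordinate algebra of $Q_n$ is $\mathbb{N}$-graded with $\cO_X$ in degree zero. Hence $Q_n\to X$ and $Q_{n,D}\to D$ are $\A^1$-homotopy equivalences, and (M3) gives
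\begin{equation}\label{eq:A1}
A(X;D)\simeq A(Q_n;Q_{n,D}).
\end{equation}
So the last arrow of \eqref{eq:Phi} is an equivalence, and \eqref{eq:Phi} defines $\Phi_Q\colon z^q_Q(*)[-2q]\to M_N$.

By naturality for $P_\bullet\to Y_\bullet$, the morphism $\Phi_P$ restricts to $\Phi_Y$. It remains to compare $\Phi_Y$ with $\cl$. The inclusion $D\subset Y_{n,D}$ gives compatible maps $A(Y_n;Y_{n,D})\to A(Y_n;D)$ and $\wh\Omega^{\geq q}_{Y_n,!}\to G(Y_n)$. By \eqref{eq:MG} they define a map $\cM(Y_n)\to M(Y_n;D)$, which is the identity on cohomology with supports in a remote $W$. Using \eqref{eq:intY} for the second row, we get a commutative diagram
\[\xymatrix@R=1.3pc{
\Tot\cM(Y_\bullet)\ar[r]^-{\int}\ar[d]&\fib\big(\Tot A(Y_\bullet;Y_{\bullet,D})\to R\Gamma(X,G_N)\big)\ar[d]^{\wr}\\
\Tot M(Y_\bullet;D)\ar[r]^-{\int}&\fib\big(\Tot A(Y_\bullet;D)\to R\Gamma(X,G_N)\big)\\
M(X;D)\ar[u]_{\wr}\ar[r]&M_N.\ar[u]_{\wr}}\]
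The left column defines $\cl$. The top row followed by the right column defines $\Phi_Y$. This proves the proposition.
\end{proof}

We now drop all assumptions on $k$ and $D$.

\begin{thm}\label{thm:main}
Let $r=d+n-q\geq0$. There are canonical maps
\[\CH^q(X|(r+1)D,n)\to H^{2q-n}(X;D,\Z(q))[1/p],\qquad z^q(X|qD,*)[-2q]\to M(X;D)[1/p].\]
Both send a remote cycle with zero boundary to its fundamental class.
\end{thm}

\begin{proof}
Let $N$ be $r+1$ or $q$. By Lemma \ref{lem:closed}(3), $z^q(X|ND,*)\subset z^q_P(*)$ whenever $P=P^c$ with $0<c<N$.

Suppose that $k$ has positive characteristic. The proof of \eqref{eq:A1} works for every $k$ and $D$. So we have a morphism
\[z^q_P(*)[-2q]\to\Tot A(P_\bullet;P_{\bullet,D})\simeq A(X;D),\]
and $A(X;D)[1/p]=M(X;D)[1/p]$ by (M3). The equivalences
\[A(P_n;P_{n,D})\leftarrow A(Y_n;Y_{n,D})\to A(Y_n;D)\]
show that this morphism extends $\cl$.

Suppose next that $k$ has characteristic zero and that $E$ has strict normal crossings. Choose $c$ as in \eqref{eq:c}. Proposition \ref{prop:Phi} gives $z^q(X|ND,*)[-2q]\to M_N$, and Lemma \ref{lem:enlarge} turns this into the two required maps.

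For arbitrary $D$ in characteristic zero, choose $\pi\colon\wt X\to X$ as in Lemma \ref{lem:retract} such that $\wt D_\red$ has strict normal crossings. Choose $c$ as in \eqref{eq:c} for $\wt D$. The model $P^c_n$ of $(\wt X;\wt D)$ maps to that of $(X;D)$, isomorphically over $U$. So our cycles are closed in it as well, and the previous case gives classes relative to $(\wt X;\wt D)$. Apply $\pi_!$ to them. By Lemma \ref{lem:cl}(1), a remote cycle $\gamma$ is sent to $\pi_!\pi^*\cl(\gamma)=\cl(\gamma)$.

All constructions commute with the morphisms $P^c_\bullet\to P^{c'}_\bullet$ for $c<c'$, and with pull-back to a higher resolution. Two resolutions are dominated by a third. So the last assertion of Lemma \ref{lem:retract} shows that the maps do not depend on the choices.
\end{proof}

Theorems \ref{thm:integral} and \ref{thm:main} together prove Theorems \ref{thm:A} and \ref{thm:B}.

\section{Optimality of the modulus}\label{sec:opt}

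\subsection{The volume of the box as an obstruction}
Let $k=\Q$, $N\geq1$ and $m\geq2$, and put $e=Nm-1$. Let $X=(\P^1)^N$ with coordinates $x_1,\dots,x_N$. Let $E=\sum_j\{x_j=\infty\}$ and $D=mE$. Consider
\[\Gamma=\{t_1=x_1^e,\dots,t_N=x_N^e\}\subset U\times\square^N,\qquad\gamma=\partial\Gamma.\]
The variety $\Gamma$ is finite over $\square^N$, so it meets all faces properly. Its closure is the graph of a morphism $X\to(\P^1)^N$ which pulls $\sum F_j$ back to $eE=ND-E$. Thus $\gamma$ is a cycle of dimension $N-1$, and it is zero in $\CH^N(X|ND-E,N-1)$. Since $m\geq2$, we have $eE\geq(N-1)D+E$. So $\gamma$ is remote, by Lemma \ref{lem:closed}(1).

\begin{prop}\label{prop:volume}
The class $\cl(\gamma)\in H^{N+1}(X;D,\Z(N))$ is not torsion.
\end{prop}

\begin{proof}
For a vector bundle $\mathcal F$ on $X$ put
\[R\Gamma_c(\mathcal F)=\fib\big(R\Gamma(X,\mathcal F)\to R\Gamma(X,\wh{\mathcal F})\big)=R\varprojlim_l R\Gamma(X,I^l\mathcal F).\]
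We use the same notation for $\Omega_X^{\geq1}$. Let $L=[I^N\wh\cO_X\to\wh\Omega^1_X\to\wh\Omega^2_X\to\cdots]$, and let $T$ be the fiber of $R\Gamma(X,\Omega_X^{\geq1})\to R\Gamma(X,L)$. There is an exact sequence of $\Q$-vector spaces
\begin{equation}\label{eq:T}
H^{N-1}(X,I^N\wh\cO_X)\xrightarrow{\ \theta\ }H^{N+1}_c(\Omega_X^{\geq1})\longrightarrow H^{N+1}(T).
\end{equation}

\emph{Step 1: a realization of $\cl(\gamma)$.} The cycle $\gamma$ lives in cubical degree $N-1$. So $\cl(\gamma)$ can be computed in $\Tot_{\leq N-1}M(Y_\bullet;D)\simeq M(X;D)$. By (M4) there are natural maps
\[M(Y_j;D)\to\fib\big(R\Gamma(Y_j,\Omega^{\geq N})\to R\Gamma(Y_j,\Fil^N\wh\Omega_{Y_j})\big).\]
For $j\leq N-1$, the map $\int_j$ sends $\Omega^{\geq N}_{Y_j}$ into $\Omega_X^{\geq1}$. Together with \eqref{eq:intY}, this gives a morphism $\Tot_{\leq N-1}M(Y_\bullet;D)\to T$.

On $M_W(Y_j)$, the displayed map factors through the fiber of $R\Gamma(Y_j,\Omega^{\geq N})\to R\Gamma(Y_j,\wh\Omega^{\geq N})$. So the image of $\cl(\gamma)$ in $H^{N+1}(T)$ comes from a class $\xi\in H^{N+1}_c(\Omega_X^{\geq1})$, obtained by integrating the de Rham class of $\gamma$. Only cubical degree $N-1$ and form degree $N$ contribute to the quotient $\Omega^1_X[-1]$ of $\Omega_X^{\geq1}$. Hence the image of $\xi$ in $H^N_c(\Omega^1_X)$ is $\pm\int_{N-1}[\gamma]$, where
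\[[\gamma]\in H^N_{|\gamma|}(X\times\square^{N-1},\Omega^N)\]
is the Hodge class of $\gamma$. By \eqref{eq:T}, it suffices to find a linear form that kills the image of $\theta$ and does not kill $\xi$.

\emph{Step 2: the linear form.} Let $\eta=x_1^e\,d(x_2^e)\wedge\dots\wedge d(x_N^e)$, a regular $(N-1)$-form on $U$. Define
\[\lambda\colon H^{N+1}_c(\Omega_X^{\geq1})\to H^N_c(\Omega^1_X)\xrightarrow{\ \wedge\eta\ }H^N(X,\Omega^N_X)\xrightarrow{\ \Tr\ }\Q.\]
An element in the image of $\theta$ maps to $\pm du\in H^N_c(\Omega_X^1)$, where $u\in H^N_c(\cO_X)$ is the boundary of a class in $H^{N-1}(X,I^N\wh\cO_X)$. Such a $u$ dies in $H^N(X,I^N)$.

The form $d\eta=d(x_1^e)\wedge\dots\wedge d(x_N^e)$ has polar divisor $(e+1)E=ND$. So multiplication by $d\eta$ factors through $H^N(X,I^N)$, and $u\,d\eta=0$. Moreover $u\eta$ lies in $H^N(X,\Omega_X^{N-1})=0$. Therefore
\[du\wedge\eta=d(u\eta)-u\,d\eta=0,\]
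and $\lambda\circ\theta=0$.

\emph{Step 3: evaluation.} The components $W$ of $\gamma$ are smooth, and finite and surjective over $\square^{N-1}$. The push-forward of $[W]\wedge\eta$ to $\square^{N-1}$ is $\pm\Tr_{W/\square^{N-1}}(\eta|_W)$.

The form $\eta$ restricts to zero on every component, except on those of the face $t_1=1$. That face is reduced, of degree $e^N$ over $\square^{N-1}$, and on it $\eta=dt_2\wedge\dots\wedge dt_N$. Hence
\[\lambda(\xi)=\pm e^N\int_{N-1}dt_2\wedge\dots\wedge dt_N=\pm e^N\neq0.\qedhere\]
\end{proof}

\subsection{A one-dimensional cycle disjoint from the divisor}
The second example rests on a symbol which, for $m=1$, is familiar from the computation of $K_2$ of the coordinate axes \cite{DK}. Let $k=\Q$, $X=\A^2$ and $\delta=(x_1x_2)^m$. Put $D=\{\delta=0\}$ and $Z=\{\delta=1\}$. Consider
\[\Gamma=\{\delta t_1=1,\ (1-x_1)t_2=1\}\subset U\times\square^2.\]
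In $y$-coordinates, this is the graph of $(1-\delta,x_1)$. The only proper face that it meets is $t_1=1$. Its closure in $X\times(\P^1)^2$ is isomorphic to $X$, and $F_1$ pulls back to $D$. So $\Gamma$ has strong sup-modulus $D$. Up to sign, $\gamma=\partial\Gamma$ is the graph of the unit $x_1$ on $Z$, and it is zero in $\CH^2(X|D,1)_\ssup$.

\begin{prop}\label{prop:axes}
The class $\cl(\gamma)\in H^3(X;D,\Z(2))$ is not torsion.
\end{prop}

\begin{proof}
The symbol $\{1-\delta,x_1\}$ has trivial tame symbols on $V=X\setminus Z$. So it defines a class $\sigma\in H^0(V,\mathcal K_2)=H^2(V,\Z(2))$. The boundary of $\sigma$ in $H^3_Z(X,\Z(2))=\cO(Z)^\times$ is the class of $\pm\gamma$. By Lemma \ref{lem:cl}(2), $\pm\cl(\gamma)$ is the image of $\sigma|_D$ in the exact sequence
\[H^2(X,\Z(2))\to H^2(D,\Z(2))\to H^3(X;D,\Z(2)).\]
The first group is $K_2(\Q)$, which is torsion. By (M4) the second group maps to
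\[\Omega^2_D=\Q[x_1,x_2]/(x_1^{m-1}x_2^m,\ x_1^mx_2^{m-1})\cdot dx_1\wedge dx_2.\]
The image of $\sigma|_D$ is the restriction of the form $\pm\,d\!\log(1-\delta)\wedge d\!\log x_1$, which is regular on $V$. This restriction is $\pm m(x_1x_2)^{m-1}dx_1\wedge dx_2\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Proposition \ref{prop:volume} proves (1) for $r=n=N-1$, and Proposition \ref{prop:axes} proves (2) for $r=n=1$. It remains to increase $r$ or $n$ while keeping the multiplicities of the two divisors fixed.

To increase $r$ by one, pull $\Gamma$ and $\gamma$ back to $X\times\P^1$. The class stays non-zero, by Lemma \ref{lem:cl}(1) and because the projection has a section.

To increase $n$ by one, replace $k$ by the rational function field $k(w)$, and multiply $\Gamma$ and $\gamma$ by the point $y=w$ of $\square^1$. This preserves the dimensions and the moduli conditions. By Lemma \ref{lem:cl}(1) and (3), the new class is $\pm\cl(\gamma)\cdot\{w\}$. Multiplication by $\{w\}$ is an injective map
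\[K_n(X;D)_\Q\to K_{n+1}(X_{k(w)};D_{k(w)})_\Q.\]
Indeed, take the boundary at $w=0$ in the localization sequence of $(X\times\P^1;D\times\P^1)$, and push forward to $(X;D)$. By the projection formula, this is a left inverse up to sign. \qed

\end{document}
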